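\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathfrak T}
\newcommand{\F}{\mathfrak F}
\newcommand{\AB}{\mathsf{AB}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\past}{\operatorname{past}}

\title{Interlacements and the Diameter of the Uniform Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the uniform spanning tree of a connected regular graph with $n$ vertices and relaxation time $\tau$ has diameter at least of order $(n/\tau)^{1/2}$ and at most of order $n^{1/2}\tau^{1/4}$. This determines the optimal form of a theorem of Aldous [\emph{SIAM J. Discrete Math.} \textbf{3} (1990), 450--465]: it removes the logarithm from each of his bounds and halves the power of $\tau$ in each. We obtain the upper bound by using the dynamics behind Hutchcroft's interlacement Aldous-Broder algorithm to reduce the problem to one about massive forests, for which we prove an estimate that requires no geometric hypothesis. Versions of both bounds hold for every finite network.

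Finally, we construct cubic graphs showing that both bounds are attained up to constants.
\end{abstract}

\maketitle

\section{Introduction}

The \textbf{uniform spanning tree} (UST) of a finite connected graph is a spanning tree chosen uniformly at random. Its paths are loop-erased random walks \cite{Pem,Wil}, and its \textbf{diameter} is the number of edges in the longest of them. The diameter is of order $\sqrt n$ on the complete graph with $n$ vertices \cite{Sz}. On other regular graphs it can be as large as $n-1$ or as small as a multiple of $\log n$. In this paper, we determine how far it can be from $\sqrt n$ given the spectral gap of the graph.

The first general bounds are due to Aldous \cite{Ald}, and appear in the paper in which he introduced the \textbf{Aldous-Broder algorithm} (found independently by Broder \cite{Bro}). He proved that the UST $\T$ of a connected regular graph with $n$ vertices and relaxation time $\tau$ satisfies
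\begin{equation}\label{eq:aldous}
\frac{c\,n^{1/2}}{\tau\log n}\leq \E\diam(\T)\leq C\,n^{1/2}\tau^{1/2}\log n .
\end{equation}
Chung, Horn and Lu \cite{CHL} removed the logarithm from the lower bound under a hypothesis on the degrees and the spectrum. They also extended both bounds to irregular graphs, keeping the logarithm in the upper bound.

Later work identified classes of graphs on which the order is $\sqrt n$. Michaeli, Nachmias and Shalev \cite{MNS} treated graphs with comparable degrees that mix quickly and have a bounded bubble sum, a class that includes regular expanders and high-dimensional tori. Alon, Nachmias and Shalev \cite{ANS} treated dense graphs. Recently, Cai \cite{Cai} proved a conjecture of Benjamini and Kozma \cite{BK} by showing that the mean distance in the UST of any transitive graph is at least $\sqrt n-1$. For general regular graphs, however, it has to our knowledge remained open to find the correct powers of $\tau$ in \eqref{eq:aldous}, and to decide whether the logarithms are needed.

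We settle both questions. Our main tool comes from Hutchcroft's work \cite{Hut18} on ends of the wired uniform spanning forest. There the Aldous-Broder algorithm is driven by a Poisson process of excursions from infinity, the \textbf{interlacement process}, and is viewed as a stationary dynamics on forests. Starting the algorithm earlier leaves the law of the forest unchanged, but cuts the old forest at the vertices that the extra trajectories visit. A long path must therefore either be built early or avoid an independent collection of random walks.

We work with \textbf{networks}, that is, finite connected loopless multigraphs $G=(V,E)$ with at least two vertices and with a positive conductance $c(e)$ on each edge. The UST of a network has probability proportional to the product of the conductances of its edges. We write $\pi$ for the stationary distribution of the random walk, and $\pi_{\min},\pi_{\max}$ for its extreme values. If $0=\lambda_1<\lambda_2\leq\dots\leq\lambda_n\leq 2$ are the eigenvalues of $I-P$, where $P$ is the transition matrix, then the \textbf{relaxation time} is $\tau=1/\lambda_2\geq 1/2$.

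\begin{thm}[Upper bound]\label{thm:upper}
There is an absolute constant $C$ such that the UST $\T$ of every network satisfies
\[
\P\left(\diam(\T)\geq K\,\pi_{\min}^{-1/2}\,\tau^{1/4}\right)\leq CK^{-8}\qquad\text{for every }K>0 .
\]
\end{thm}

\begin{thm}[Lower bound]\label{thm:lower}
Let $\T$ be the UST of a network, let $d_\T$ be its graph distance, and let $\ell\geq1$ be an integer. Then
\begin{align}
\sum_{y}\pi(y)\,\P\bigl(d_\T(x,y)\leq\ell\bigr)&\leq 17\,\tau\,\ell^2\,\pi_{\max}\qquad\text{for every }x\in V,\label{eq:low1}\\
\sum_{x,y}\pi(x)\pi(y)\,\P\bigl(d_\T(x,y)\leq\ell\bigr)&\leq 25\,\tau^2\ell^2\sum_v\pi(v)^2.\label{eq:low2}
\end{align}
In particular, each right-hand side is an upper bound for $\P(\diam(\T)\leq\ell)$.
\end{thm}

The observation of \cite{Hut18} was turned into a recursion over scales in \cite{Hut20}, and that recursion was carried over to finite graphs in \cite{MNS}. Both papers control the paths that are built early by means of high-dimensional hypotheses. We run the recursion on the number of \emph{disjoint} long paths instead. This lets us control the early paths by an estimate on massive forests, Proposition~\ref{prop:massive}, that holds in every network. The estimate rests on an application of H\"older's inequality with exponent $3$, modelled on Lawler's proof that the growth exponent of three-dimensional loop-erased random walk is at most $5/3$ \cite{Law}. The proof of Theorem~\ref{thm:lower} is independent of the dynamics and uses the Transfer Current Theorem.

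\section{Applications}

Throughout the paper, $c$ and $C$ without arguments denote positive absolute constants, which may change from line to line.

\subsection{Regular graphs}

On a regular graph we have $\pi_{\min}=\pi_{\max}=1/n$, and the two theorems give the following.

\begin{cor}\label{cor:regular}
The UST of every connected regular graph with $n\geq2$ vertices satisfies
\[
c\,(n/\tau)^{1/2}\leq\E\diam(\T)\leq C\,n^{1/2}\tau^{1/4}.
\]
\end{cor}

The constants do not depend on the degree. The upper bound also applies to the expected length of the loop-erased random walk between any two vertices. By \eqref{eq:low1}, the lower bound applies to the loop-erased random walk from any vertex to a uniformly chosen one.

Neither bound can be improved, even among graphs of degree three.

\begin{thm}\label{thm:sharp}
Let $n\geq3$ be an integer and let $t\geq1$.
\begin{enumerate}
\item If $t\leq n^2$, there is a connected simple cubic graph with between $n$ and $Cn$ vertices for which $\tau\leq Ct$ and $\E\diam(\T)\geq c\,n^{1/2}t^{1/4}$.
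\item If $t\leq n/\log^2n$, there is a connected simple cubic graph with between $n$ and $Cn$ vertices for which $\tau\leq Ct$ and $\E\diam(\T)\leq C(n/t)^{1/2}$.
\end{enumerate}
\end{thm}

By Corollary~\ref{cor:regular}, $\tau$ is in fact of order $t$ in both families. The ranges of $t$ are the natural ones: a connected cubic graph has $\tau\leq Cn^2$, and each of its spanning trees has diameter at least $c\log n$.

\subsection{Irregular graphs}

For a graph with $|E|$ edges and minimum degree $\delta$, Theorem~\ref{thm:upper} and \eqref{eq:low2} give
\[
\frac{c\,|E|}{\tau\bigl(\sum_v\deg(v)^2\bigr)^{1/2}}\leq\E\diam(\T)\leq C\left(\frac{|E|}{\delta}\right)^{1/2}\tau^{1/4}.
\]
This removes the logarithm from the upper bound of \cite{CHL}. It also shows that the order is $\sqrt n$ whenever $\tau$ and $\sum_v\deg(v)^2/(n\delta^2)$ are bounded. In contrast to \cite{MNS}, the maximum degree need not be comparable to $\delta$.

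\section{Background and definitions}

\subsection{Random walks and spanning trees}\label{sec:ust}

Let $c(v)$ be the total conductance of the edges at $v$, and put $c(A)=\sum_{v\in A}c(v)$. Multiplying all conductances by a constant changes neither the walk nor the tree. We therefore assume that
\[
\min_v c(v)=1,\qquad\text{and write}\qquad N=c(V)=1/\pi_{\min}\geq n=|V| .
\]
The random walk $X$ runs in continuous time, with jump rate $1$ and jump matrix $P$, and we keep track of the edges it crosses. Its law when started from $y$ or from $\pi$ is $\P_y$ or $\P_\pi$. We write $H_A=\inf\{t\geq0:X_t\in A\}$.

Paths in trees are always simple. An \textbf{$s$-path} is a path with $s$ vertices. In a tree oriented towards a root, a path is \textbf{directed} if it follows the orientation, and its \textbf{top} is its end nearest to the root.

We use the following classical facts, all of which can be found in \cite[Chapter 4]{LP}.
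\begin{itemize}
\item \textbf{The Aldous-Broder algorithm} \cite{Ald,Bro}. Start a random walk at any vertex. The edges by which it first enters the other vertices form a UST. Reversing these edges orients the tree towards the starting vertex.
\item \textbf{Wilson's algorithm} \cite{Wil}. Fix a root and any ordering of the other vertices. From each vertex in turn, run a random walk until it hits the tree built so far, and add its loop-erasure. The result is a UST.
\item \textbf{Kirchhoff's formula}. Let $Z(G)$ be the total weight of the spanning trees of $G$. If $G'$ is obtained by identifying two vertices, then $Z(G)/Z(G')$ is the effective conductance between them.
\item \textbf{The Transfer Current Theorem} \cite{BP}. The probability that the UST contains a given set of edges is the corresponding principal minor of the transfer current matrix.
\end{itemize}

\subsection{Massive forests}

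For $m>0$, let $G_m$ be the network obtained from $G$ by adding a vertex $\partial$ and joining it to each $v\in V$ by an edge of conductance $mc(v)$. This device goes back to \cite{Wil} and was used to study distances in the UST in \cite{PR,MNS}. Let $\zeta$ be an exponential random variable of rate $m$, independent of $X$. A random walk on $G_m$, stopped on hitting $\partial$, follows the same path in law as $X$ run until time $\zeta$ and then sent to $\partial$.

The \textbf{massive forest} $\F_m$ is the UST of $G_m$, oriented towards $\partial$. For $v\in V$, the \textbf{past} of $v$ is the set $\past(v)$ of vertices whose path to $\partial$ contains $v$, including $v$ itself. The \textbf{mass} of $v$ is $\mu(v)=c(\past(v))$.

\subsection{Hitting times}

The following standard bound is the only place where $\tau$ enters the proof of Theorem~\ref{thm:upper}.

\begin{lem}\label{lem:hit}
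Every nonempty $A\subseteq V$ satisfies $\E_\pi H_A\leq\tau/\pi(A)$.
\end{lem}

\begin{proof}
Let $h(y)=\E_yH_A$ and $\bar h=\E_\pi H_A$. Since $h=0$ on $A$ and $(I-P)h=1$ off $A$, we have $\langle h,(I-P)h\rangle_\pi=\bar h$. Hence
$\pi(A)\bar h^2\leq\operatorname{Var}_\pi(h)\leq\tau\bar h$.
\end{proof}

For disjoint sets $A,B\subseteq V$, define
\[
b(A\mid B)=\sum_{y\in V}c(y)\,\P_y\bigl(H_A<H_B\wedge\zeta\bigr).
\]

\begin{lem}\label{lem:squares}
Let $0<m\leq1$, let $U\subseteq V$, and let $v_1,\dots,v_L$ be distinct vertices of $V\setminus U$. Put $b_i=b(\{v_i\}\mid U\cup\{v_1,\dots,v_{i-1}\})$. Then
\[
\sum_{i=1}^L\frac{b_i^2}{c(v_i)}\leq\frac2m\,b\bigl(\{v_1,\dots,v_L\}\mid U\bigr).
\]
\end{lem}

\begin{proof}
For $B\subseteq V$, let $h_B(y)=\E_y[H_B\wedge\zeta]\leq1/m$ and $\Phi(B)=\sum_yc(y)h_B(y)$. If $A$ is disjoint from $B$, the strong Markov property gives
\begin{equation}\label{eq:decrement}
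\Phi(B)-\Phi(B\cup A)=\sum_yc(y)\,\E_y\bigl[h_B(X_{H_A});\,H_A<H_B\wedge\zeta\bigr].
\end{equation}
In particular, the left-hand side is at most $b(A\mid B)/m$.

Let $g_B(y,z)$ be $1/c(z)$ times the expected time that the walk from $y$ spends at $z$ before $H_B\wedge\zeta$. By reversibility, $g_B$ is symmetric. For $v\notin B$ we therefore have
\[
h_B(v)=\sum_yc(y)g_B(y,v)=b(\{v\}\mid B)\,g_B(v,v).
\]
The first holding time at $v$ shows that $g_B(v,v)\geq1/((1+m)c(v))\geq1/(2c(v))$. Thus \eqref{eq:decrement} with $A=\{v\}$ gives
\[
\Phi(B)-\Phi(B\cup\{v\})=b(\{v\}\mid B)\,h_B(v)\geq\frac{b(\{v\}\mid B)^2}{2c(v)} .
\]
Add $v_1,\dots,v_L$ to $U$ one at a time and sum these inequalities. The left-hand sides sum to $\Phi(U)-\Phi(U\cup\{v_1,\dots,v_L\})$, which is at most $b(\{v_1,\dots,v_L\}\mid U)/m$.
\end{proof}

\section{The Aldous-Broder dynamics}

Let $X$ be started from $\pi$. For $t\geq0$, let $\AB_t$ be the first-entry tree of $(X_u)_{u\geq t}$, oriented towards $X_t$. Let $\AB_0^t$ be the subtree of $\AB_0$ on the vertices visited during $[0,t]$.

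In \cite{Hut18}, interlacement trajectories are obtained as limits of excursions from a wired boundary vertex. Here $\partial$ plays the role of that vertex, and $X[0,\zeta]$ plays the role of a single trajectory. Part (1) of the next lemma is the finite counterpart of the identity behind the Markov property of the dynamics in \cite{Hut18}.

\begin{lem}\label{lem:dynamics}
The following hold.
\begin{enumerate}
\item A vertex that is not visited during $[0,\zeta]$ has the same outgoing edge in $\AB_0$ as in $\AB_\zeta$.
\item As an unoriented tree, $\AB_\zeta$ is a UST of $G$ and is independent of $(\zeta,X[0,\zeta])$.
\item The oriented tree $\AB_0^\zeta$ can be coupled with $\F_m$ so that $\AB_0^\zeta\subseteq\F_m$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the first visit to such a vertex is also its first visit after time $\zeta$.

For (2), condition on $\zeta$ and $X[0,\zeta]$. The remainder of $X$ is a random walk from $X_\zeta$, and the law of its unoriented first-entry tree does not depend on $X_\zeta$.

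For (3), generate $\F_m$ by the Aldous-Broder algorithm started at $\partial$. The first step from $\partial$ goes to a vertex with law $\pi$. The part of the first excursion that lies in $V$ therefore has the law of the path of $X[0,\zeta]$, and its first-entry edges all belong to $\F_m$.
\end{proof}

For a tree $T$, let $M_s(T)$ be the largest number of vertex-disjoint $s$-paths in $T$. For an oriented tree $F$, let $D_s(F)$ be the largest number of vertex-disjoint directed $s$-paths in $F$ that lie in $V$.

To show that all long paths are cut, it suffices to test a small family of them.

\begin{lem}\label{lem:test}
For every spanning tree $T$ of $G$ and every integer $s\geq1$, there is a family $\mathcal P_s(T)$ of at most $M_s(T)$ $s$-paths in $T$ such that every $6s$-path in $T$ contains a member of $\mathcal P_s(T)$.
\end{lem}

\begin{proof}
Root $T$ at a fixed vertex of $G$. Let $W$ be the set of vertices whose depth is a positive multiple of $s$ and which have a descendant at distance $s-1$. For $w\in W$, let $\sigma_w$ be the $s$-path that starts at $w$ and goes towards the root. Put $\mathcal P_s(T)=\{\sigma_w:w\in W\}$.

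Each $w\in W$ is also the top of a directed $s$-path. These paths are disjoint for distinct $w$: either they occupy disjoint ranges of depths, or they lie below distinct vertices of the same depth. Hence $|W|\leq M_s(T)$.

A $6s$-path contains a directed $3s$-path. One of the middle $s$ vertices of this directed path has depth divisible by $s$. That vertex $w$ belongs to $W$, and the path contains $\sigma_w$.
\end{proof}

\begin{prop}\label{prop:recursion}
For every $m>0$ and every integer $s\geq1$,
\[
\E M_{14s}(\T)\leq\E D_s(\F_m)+\frac{m\tau N}{s}\,\E M_s(\T).
\]
\end{prop}

\begin{proof}
Take $\T=\AB_0$, and consider a largest family of disjoint $14s$-paths in it. Each member contains a directed $7s$-path. The first-visit times of $X$ increase along this directed path as we move down from its top. Hence either its highest $s$ vertices are all visited by time $\zeta$, or its lowest $6s$ vertices are all unvisited at time $\zeta$.

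In the first case, the member contains a directed $s$-path of $\AB_0^\zeta$. In the second case, Lemma~\ref{lem:dynamics}(1) shows that it contains a $6s$-path of $\AB_\zeta$ that avoids $X[0,\zeta]$, and therefore a path of $\mathcal P_s(\AB_\zeta)$ that avoids $X[0,\zeta]$. Since the members are disjoint,
\[
M_{14s}(\AB_0)\leq D_s(\AB_0^\zeta)+\#\bigl\{\sigma\in\mathcal P_s(\AB_\zeta):H_\sigma>\zeta\bigr\}.
\]
By Lemma~\ref{lem:dynamics}(3), the first term has expectation at most $\E D_s(\F_m)$.

The family $\mathcal P_s(\AB_\zeta)$ depends only on the unoriented tree, so it is independent of $(\zeta,X[0,\zeta])$ by Lemma~\ref{lem:dynamics}(2). Any fixed $s$-path $\sigma$ has $\pi(\sigma)\geq s/N$, so Lemma~\ref{lem:hit} gives
\[
\P_\pi(H_\sigma>\zeta)=\E_\pi\bigl[1-e^{-mH_\sigma}\bigr]\leq m\,\E_\pi H_\sigma\leq\frac{m\tau N}{s}.
\]
Together with $|\mathcal P_s(\AB_\zeta)|\leq M_s(\AB_\zeta)$, this bounds the expectation of the second term as required.
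\end{proof}

\section{Proof of Theorems \ref{thm:upper} and \ref{thm:lower}}

\subsection{Long paths in the massive forest}

The following estimate shows that directed paths in $\F_m$ are rarely much longer than $(N/m)^{1/3}$, whatever the network.

\begin{prop}\label{prop:massive}
For every $0<m\leq1$ and every integer $s\geq1$,
\[
\E D_s(\F_m)\leq C\,(N/m)^2s^{-6}.
\]
\end{prop}

We first treat the path from a typical vertex. For $x\in V$ and $a>0$, let $\ell_x(a)$ be the number of vertices $v\in V$ on the path from $x$ to $\partial$ in $\F_m$ that satisfy $\mu(v)\leq a$. These vertices form an initial segment of the path, because mass increases along it.

\begin{lem}\label{lem:ancestors}
For every $0<m\leq1$ and $a>0$,
\[
\sum_x\pi(x)\,\E\bigl[\ell_x(a)^6\bigr]\leq C(a/m)^2.
\]
\end{lem}

\begin{proof}
Let $x$ have law $\pi$. Let $\Pi\subseteq V$ contain each vertex $v$ independently with probability $1-e^{-c(v)/a}$, so that $\Pi$ misses a set $A$ with probability $e^{-c(A)/a}$. Take $x$, $\Pi$ and $\F_m$ to be independent.

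Let $U$ be the set of vertices of $V$ whose past meets $\Pi$. Equivalently, $U\cup\{\partial\}$ consists of $\partial$ and the paths from $\Pi$ to $\partial$. Let $\mathcal U$ be the $\sigma$-algebra generated by $\Pi$ and these paths. List the vertices of the path from $x$ to $\partial$ that lie outside $U\cup\{\partial\}$ as $v_1,\dots,v_L$, \emph{starting from the top}. Thus $v_L=x$ when $L\geq1$, and $L=0$ when $x\in U$.

Given $\F_m$ and $x$ with $\ell_x(a)\geq1$, the highest vertex counted by $\ell_x(a)$ has mass at most $a$. Its past therefore misses $\Pi$ with probability at least $e^{-1}$, and in that case $L\geq\ell_x(a)$. Hence
\begin{equation}\label{eq:ellL}
\E\bigl[\ell_x(a)^6\bigr]\leq e\,\E[L^6].
\end{equation}
Define $b_1,\dots,b_L$ as in Lemma~\ref{lem:squares}, and put
\[
S=\sum_{i=1}^L\frac{c(v_i)}{b_i},\qquad R=b\bigl(\{v_1,\dots,v_L\}\mid U\bigr).
\]
Since $c(v_i)\geq1$, we have
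\[
1\leq c(v_i)^{1/3}=\left(\frac{b_i^2}{c(v_i)}\right)^{1/3}\left(\frac{c(v_i)}{b_i}\right)^{2/3}.
\]
Summing over $i$, and applying H\"older's inequality and then Lemma~\ref{lem:squares}, we obtain
\begin{equation}\label{eq:holder}
L^3\leq\frac2m\,R\,S^2 .
\end{equation}
We now bound the moments of $R$ and $S$.

\smallskip
\emph{Moments of $R$.} Let $\mu_*=\mu(v_1)$ if $L\geq1$, and let $\mu_*=0$ otherwise. Run Wilson's algorithm rooted at $\partial$ from the vertices of $\Pi$, then from $x$, and then from a vertex $y$. When $L\geq1$, the vertex $y$ belongs to $\past(v_1)$ exactly when its walk hits $\{v_1,\dots,v_L\}$ before $U\cup\{\partial\}$. Thus $R$ is the conditional expectation of $\mu_*$ given $\mathcal U$, $x$ and the path from $x$.

Now condition on $\F_m$ and $x$ instead, and let $u>0$. If $\mu_*\geq u$, then the path from $x$ contains a vertex of mass at least $u$, and the past of the lowest such vertex misses $\Pi$. Hence $\P(\mu_*\geq u)\leq e^{-u/a}$. By Jensen's inequality,
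\begin{equation}\label{eq:R}
\E[R^4]\leq\E[\mu_*^4]\leq 4!\,a^4 .
\end{equation}

\smallskip
\emph{Moments of $S$.} For $i\geq1$, let $\mathcal G_i$ be generated by $\mathcal U$, by $L\wedge i$, and by the vertices $v_1,\dots,v_{L\wedge i}$ together with their outgoing edges. Let $q_i=c(v_i)/b_i$ if $L\geq i$, and let $q_i=0$ otherwise. We claim that
\begin{equation}\label{eq:hazard}
q_i=\P(L=i\mid\mathcal G_i).
\end{equation}

To see this, condition on $\mathcal U$. Fix a directed path $\eta$ that runs through vertices $w_i,w_{i-1},\dots,w_1$ of $V\setminus U$ and then enters $U\cup\{\partial\}$. Write
\[
p=\P(\eta\subseteq\F_m\mid\mathcal U),\qquad B=U\cup\{w_1,\dots,w_{i-1}\}.
\]
Run Wilson's algorithm from $\Pi$, then from $w_i$, and then from $y$. This shows that, given $\mathcal U$ and $\eta\subseteq\F_m$, the vertex $y$ lies in $\past(w_i)$ with probability $\P_y(H_{\{w_i\}}<H_B\wedge\zeta)$.

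The event that $L\geq i$ and that $v_1,\dots,v_i$ and their outgoing edges trace out $\eta$ is the event that $\eta\subseteq\F_m$ and $x\in\past(w_i)$. Its conditional probability is therefore $p\,b(\{w_i\}\mid B)/N$. Its intersection with $\{L=i\}$ is the event that $\eta\subseteq\F_m$ and $x=w_i$, which has conditional probability $p\,c(w_i)/N$. Taking the ratio proves \eqref{eq:hazard}.

It follows from \eqref{eq:hazard} that $\E[\sum_{j\geq i}q_j\mid\mathcal G_i]=\P(L\geq i\mid\mathcal G_i)\leq1$ for every $i$. We also have
\[
S^8\leq 8!\sum_{i_1\leq\dots\leq i_8}q_{i_1}\cdots q_{i_8}.
\]
Take expectations, summing first over $i_8$ given $\mathcal G_{i_7}$, then over $i_7$ given $\mathcal G_{i_6}$, and so on. This yields $\E[S^8]\leq8!$.

\smallskip
Combining this with \eqref{eq:holder}, \eqref{eq:R} and the Cauchy-Schwarz inequality gives
\[
\E[L^6]\leq\frac4{m^2}\,\E[R^4]^{1/2}\,\E[S^8]^{1/2}\leq C(a/m)^2 .
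\]
The lemma now follows from \eqref{eq:ellL}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:massive}]
For $k\geq0$, let $a_k=2^{-k}N$ and $V_k=\{v\in V:a_k/2<\mu(v)\leq a_k\}$. These sets partition $V$. A vertex of $V_k$ has at most one child in $V_k$, since two such children would give it mass greater than $a_k$. Thus the components of $\F_m$ restricted to $V_k$ are directed paths, which we call \textbf{$k$-chains}. Since mass increases along directed paths, the vertices of $V_k$ on any directed path all lie in a single $k$-chain.

The lowest vertices of distinct $k$-chains have disjoint pasts. Indeed, otherwise one of these vertices would lie in the past of the other, and the two would belong to the same chain. Each of these pasts has total conductance greater than $a_k/2$. Moreover, if $x$ is in the past of the lowest vertex of a $k$-chain $\gamma$, then $\ell_x(a_k)\geq|\gamma|$, where $|\gamma|$ is the number of vertices of $\gamma$. By Lemma~\ref{lem:ancestors},
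\begin{equation}\label{eq:chains}
\E\sum_{k\text{-chains }\gamma}|\gamma|^6\leq\frac2{a_k}\sum_xc(x)\,\E\bigl[\ell_x(a_k)^6\bigr]\leq\frac{CNa_k}{m^2}=C\,2^{-k}(N/m)^2 .
\end{equation}

Let $\theta_k=(1-2^{-1/12})2^{-k/12}$, so that $\sum_k\theta_k=1$. Every directed $s$-path in $V$ has at least $\theta_ks$ vertices in $V_k$ for some $k$. A given $k$-chain $\gamma$ can supply this many vertices to at most $\lfloor|\gamma|/(\theta_ks)\rfloor\leq(|\gamma|/(\theta_ks))^6$ disjoint paths. Hence \eqref{eq:chains} gives
\[
\E D_s(\F_m)\leq C(N/m)^2s^{-6}\sum_{k\geq0}2^{k/2}\,2^{-k}\leq C(N/m)^2s^{-6}.\qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $r=N^{1/2}\tau^{1/4}$ and $\eps=14^{-8}/2$. For $1\leq s\leq n$, put $m=\eps s/(\tau N)$. Then $m\leq1$, since $s\leq N$ and $\tau\geq1/2$. With this choice of $m$, Propositions~\ref{prop:recursion} and~\ref{prop:massive} give
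\[
\E M_{14s}(\T)\leq C\eps^{-2}(r/s)^8+\eps\,\E M_s(\T).
\]
The same inequality holds trivially for $s>n$.

The numbers $f_j=(14^j/r)^8\,\E M_{14^j}(\T)$ therefore satisfy $f_{j+1}\leq C+f_j/2$. Since $f_0=n/r^8\leq4$, they are bounded by an absolute constant. As $M_s(\T)$ is nonincreasing in $s$, we conclude that
\[
\E M_s(\T)\leq C(r/s)^8\qquad\text{for every }s\geq1 .
\]
If $\diam(\T)\geq Kr$, then $M_s(\T)\geq1$ for $s=\lceil Kr\rceil$. The theorem follows from Markov's inequality.
\end{proof}

\subsection{The lower bound}

We compare $\T$ with $\F_m$ through their transfer current matrices. The monotonicity of these matrices in $m$ is used in \cite{Cai} to embed one massive forest in another. We need a quantitative inequality in the opposite direction.

\begin{lem}\label{lem:compare}
Every set $\gamma\subseteq E$ of $j$ edges satisfies $\P(\gamma\subseteq\T)\leq(1+m\tau)^j\,\P(\gamma\subseteq\F_m)$, where orientations are ignored.
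\end{lem}

\begin{proof}
Let $\varphi_1,\dots,\varphi_n$ be eigenfunctions of $I-P$ with eigenvalues $\lambda_1,\dots,\lambda_n$, orthonormal with respect to the weights $c(v)$. Orient the edges arbitrarily, and put $\psi_i(e)=c(e)^{1/2}(\varphi_i(e^+)-\varphi_i(e^-))$. Note that $\psi_1=0$.

The Green function of $G_m$ killed at $\partial$ is $\sum_i\varphi_i(y)\varphi_i(z)/(\lambda_i+m)$. The symmetric transfer current matrix of $G_m$, restricted to $E$, is therefore
\[
Y_m=\sum_{i\geq2}\frac{\psi_i\psi_i^{\mathsf T}}{\lambda_i+m},
\]
and that of $G$ is $Y_0$. Since $\lambda_i+m\leq(1+m\tau)\lambda_i$ for $i\geq2$, we have $Y_0\preceq(1+m\tau)Y_m$. This inequality passes to the principal submatrices indexed by $\gamma$. The determinant is monotone on positive semidefinite matrices, so the Transfer Current Theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
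Let $m=1/(\tau\ell)$. Fix $x\in V$, and let $\Gamma_x$ be the path from $x$ to $\partial$ in $\F_m$ with its last edge and the vertex $\partial$ removed.

Let $\gamma$ be a simple path in $G$ from $x$ to $y$ with at most $\ell$ edges. The event $\{\Gamma_x=\gamma\}$ is the event that $\F_m$ contains both $\gamma$ and the edge from $y$ to $\partial$. Let $G_m/\gamma$ be the network in which $\gamma$ is contracted to a point, and let $G_m/(\gamma\cup\partial)$ be the network in which that point is also identified with $\partial$. Kirchhoff's formula gives
\[
\frac{\P(\gamma\subseteq\F_m)}{\P(\Gamma_x=\gamma)}=\frac{Z(G_m/\gamma)}{mc(y)\,Z(G_m/(\gamma\cup\partial))}=\frac{\mathcal C_{\mathrm{eff}}(\gamma\leftrightarrow\partial)}{mc(y)}\leq\frac{(1+m)\,c(\gamma)}{mc(y)} ,
\]
where $c(\gamma)$ is the sum of $c(v)$ over the vertices of $\gamma$.

We have $(1+m\tau)^\ell\leq e$ and $1+1/m=1+\tau\ell\leq3\tau\ell$. Applying Lemma~\ref{lem:compare} and summing over $\gamma$, we obtain
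\begin{equation}\label{eq:ball}
\sum_y\pi(y)\,\P\bigl(d_\T(x,y)\leq\ell\bigr)\leq3e\,\tau\ell\;\E\bigl[\pi(\Gamma_x);\,|\Gamma_x|\leq\ell+1\bigr].
\end{equation}
The expectation on the right is at most $2\ell\,\pi_{\max}$, which proves \eqref{eq:low1}.

For \eqref{eq:low2}, let $x$ have law $\pi$. By Wilson's algorithm, $\Gamma_x$ is distributed as the loop-erasure of $X[0,\zeta]$. This walk makes $1/m$ jumps on average. Each of its successive positions has law $\pi$, independently of the number of jumps. Hence
\[
\E\,\pi(\Gamma_x)\leq(1+1/m)\sum_v\pi(v)^2\leq3\tau\ell\sum_v\pi(v)^2,
\]
and \eqref{eq:low2} follows by averaging \eqref{eq:ball} over $x$.
\end{proof}

\section{Extremal graphs}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For every even $k\geq4$, let $H_k$ be a connected simple cubic graph on $k$ vertices, chosen so that the relaxation times are bounded uniformly in $k$. Such expanders exist; see e.g.\ \cite{HLW}. In both examples we form $G$ by replacing each edge $uv$ of $H_k$ with a copy of a fixed graph $J$ that has terminals $u$ and $v$. Write $\mathcal E_J(f)$ for the sum of the squared increments of $f$ over the edges of $J$, and define $\mathcal E_G(f)$ similarly.

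Suppose that $J$ has $A$ vertices and that, for some $\rho$ and every function $f$,
\begin{equation}\label{eq:gadget}
(f(u)-f(v))^2\leq\rho\,\mathcal E_J(f),\qquad\sum_{z\in J}(f(z)-f(u))^2\leq CA\rho\,\mathcal E_J(f).
\end{equation}
Let $\bar f$ be the mean of $f$ over the vertices of $H_k$. The second inequality in \eqref{eq:gadget} gives
\[
\sum_{z\in G}(f(z)-\bar f)^2\leq CA\rho\,\mathcal E_G(f)+CA\sum_{u\in H_k}(f(u)-\bar f)^2 .
\]
By the Poincar\'e inequality of $H_k$ and the first inequality in \eqref{eq:gadget}, the last sum is at most $C\rho\,\mathcal E_G(f)$. Provided that $G$ has degrees at most three, its relaxation time is therefore at most $CA\rho$.

\smallskip
(1) Let $L=\lceil t^{1/2}\rceil$ and $k=2\lceil n/L\rceil+2$. A \textbf{diamond} is a copy of $K_4$ with one edge removed. Let $J$ consist of $L$ diamonds placed in series between $u$ and $v$, joined to each other and to the terminals by single edges at their vertices of degree two. Then $G$ is simple and cubic, and it has $k(1+6L)$ vertices, which is between $n$ and $Cn$. Both $A$ and the diameter of $J$ are at most $CL$. By the Cauchy-Schwarz inequality, \eqref{eq:gadget} holds with $\rho=CL$, so that $\tau\leq CL^2\leq Ct$.

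A spanning tree of $G$ meets each copy of $J$ either in a spanning tree of $J$ or in a two-component forest that separates the terminals. The copies of the first kind form a spanning tree of $H_k$, and every spanning tree of $H_k$ arises in the same number of ways. Thus $\T$ induces a UST of $H_k$, each edge of which corresponds to a path of length at least $L$ in $\T$. Applying Corollary~\ref{cor:regular} to $H_k$, we obtain
\[
\E\diam(\T)\geq cL\sqrt k\geq c\sqrt{nL}\geq c\,n^{1/2}t^{1/4}.
\]

\smallskip
(2) Let $D=\lceil\log_2t\rceil+1$ and $k=2\lceil n/t\rceil+2$. To form $J$, subdivide $uv$ once and join the new vertex to the root of a complete binary tree of depth $D$. Then identify each leaf with the vertex of degree two in its own copy of $K_4$ with one edge subdivided. Again $G$ is simple and cubic. Since $t\leq A\leq Ct$, it has between $n$ and $Cn$ vertices.

The first inequality in \eqref{eq:gadget} holds with $\rho=2$. For the second, fix a geodesic from $u$ to each $z\in J$. If its edges are $e_1,e_2,\dots$, then the Cauchy-Schwarz inequality gives
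\[
(f(z)-f(u))^2\leq C\sum_i2^{i/2}\bigl(f(e_i^+)-f(e_i^-)\bigr)^2 .
\]
A given edge is the $i$th edge of at most $C2^{D-i}$ of these geodesics, and this happens for at most one $i$. Summing over $z$ proves the second inequality, so that $\tau\leq Ct$.

Let $H_k'$ be $H_k$ with every edge subdivided once. Everything else in $G$ is attached to $H_k'$ by bridges, so $\T$ restricts to a UST of $H_k'$. Every other vertex is within distance $D+C$ of $H_k'$ in $\T$. The graph $H_k'$ has bounded relaxation time, by the argument above with $J$ a path of length two. Applying Theorem~\ref{thm:upper} to $H_k'$ gives
\[
\E\diam(\T)\leq C\sqrt k+C\log n\leq C(n/t)^{1/2},
\]
where the last inequality uses $t\leq n/\log^2n$.
\end{proof}

\section{Closing Discussion and Open Problems}

\subsection{Using the whole spectrum}

Corollary~\ref{cor:regular} is optimal given only $n$ and $\tau$, but it is not sharp for every graph. On the torus of dimension $d\geq5$ it gives the upper bound $Cn^{1/2+1/(2d)}$, whereas the true order is $\sqrt n$ \cite{MNS}. The loss occurs in Proposition~\ref{prop:recursion}, where we apply Lemma~\ref{lem:hit} to the path that is hardest to hit. Proposition~\ref{prop:massive} suggests the following refinement, which we have not proved.

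\begin{question}
Does the UST of every connected regular graph satisfy
\[
\E\diam(\T)\leq C\Bigl(n^2\sum_{i\geq2}\lambda_i^{-2}\Bigr)^{1/6}\,?
\]
\end{question}

The right-hand side is of order $n^{1/2}$ on tori of dimension at least five. In dimension four it is of order $n^{1/2}(\log n)^{1/6}$, which is the scale of typical distances found by Schweinsberg \cite{Sch}.

\subsection{Large degrees}

The graphs of Theorem~\ref{thm:sharp} are cubic. For simple graphs of linear degree the diameter is of order $\sqrt n$ even when $\tau$ is large \cite{ANS}, so both bounds can be improved when the degree is high enough.

\begin{question}
What are the optimal bounds on $\E\diam(\T)$ for simple $d$-regular graphs in terms of $n$, $\tau$ and $d$?
\end{question}

\end{document}
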